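\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Deg}{\mathcal D}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\bfo}{\mathrm{bfo}}
\newcommand{\fo}{\mathrm{fo}}
\newcommand{\join}{\mathbin{\oplus}}
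\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}

\title[Linearly Ordered Bounded Finite-One Degrees]
{The Linear Orders Formed by the One-One Degrees\\
in a Computably Enumerable\\ Bounded Finite-One Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which linear orders occur as the whole structure of one-one
degrees inside the bounded finite-one degree of a set $A\leq_T\emptyset'$.
With $\omega,\zeta,\eta$ denoting the order types of $\N,\Z,\Q$, they are
\[
  1,\qquad \zeta^\alpha\omega\quad(\alpha<\CK),\qquad
  \zeta^\alpha\eta\quad(\alpha\leq\CK).
\]
Each is realized by a computably enumerable set in every nonzero computably
enumerable weak truth-table degree, and by some set in every hyperimmune
Turing degree.

Cintioli realized $\eta$ below $\emptyset''$ and asked whether $\emptyset'$
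suffices; the case $\alpha=0$ answers this question. We also find all the
nontrivial dense linear orders that occur for arbitrary sets. Apart from
$\eta$ there is exactly one, namely $1+\eta$, and it occurs below
$\emptyset''$ but not below $\emptyset'$.

The classification has two halves. A tree construction realizes the order
units of any $\Sigma^0_3$-presented dimension group by a computably
enumerable set. A complementation argument shows that, below $\emptyset'$,
every linearly ordered degree is of this form.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A many-one reduction is called bounded finite-one if the sizes of its fibres
are bounded by a constant. This paper is about the partial orders
\[
  \Deg(A)=\bigl(\{[B]_1:B\equiv_{\bfo}A\},\leq_1\bigr),
\]
which record how a bounded finite-one degree breaks up into one-one degrees.
Our aim is to identify the linear orders among them.

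Richter, Stephan, and Zhang \cite[Theorem~19]{RSZ} found a noncomputable $A$
for which $\Deg(A)$ has type $\omega$, and their Open Question~3 asked whether
$\Deg(A)$ can be a dense linear order. Cintioli showed that $\Deg(A)$ has an
infinite antichain for a conull and comeager class of sets
\cite{CinRigidity}, and that, for some $A\leq_T\emptyset'$, it contains a dense
chain alongside such an antichain \cite{CinProfiles}. He then answered the
question by constructing $U\leq_T\emptyset''$ with $\Deg(U)\cong(\Q,\leq)$
\cite[Corollary~5.1]{CinDense}. That paper, which is the closest to the
present one, ends with two problems. They may be put as follows:
\begin{quote}
\emph{Can the representative be chosen below $\emptyset'$? Which other
structures can be realized exactly?}
\end{quote}

We show that the representative can be computably enumerable (c.e.), in any
prescribed nonzero c.e.\ degree, and we solve the second problem for linear
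orders and sets below $\emptyset'$. Let $\omega,\zeta,\eta$ be the order types
of $\N,\Z,\Q$. The product $LL'$ is obtained by replacing each point of $L'$
with a copy of $L$. For a linear order $I$, let $\Z^{(I)}$ be the group of
finitely supported functions $I\to\Z$, compared at the greatest point where
they differ. For an ordinal $\alpha$, let $\zeta^\alpha$ be the order type of
$\Z^{(\alpha)}$. As usual, $\CK$ is the least noncomputable ordinal.

\medskip
\noindent
\textbf{Main Theorem (Corollary~\ref{cor:main}).}
{\itshape For a linear order $L$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L\cong\Deg(A)$ for some $A\leq_T\emptyset'$.
\item Every nonzero c.e.\ weak truth-table degree contains a c.e.\ set $U$
      with $\Deg(U)\cong L$.
\item Every hyperimmune Turing degree contains a set $U$ with $\Deg(U)\cong L$.
\item $L$ has type $1$, or $\zeta^\alpha\omega$ with $\alpha<\CK$, or
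      $\zeta^\alpha\eta$ with $\alpha\leq\CK$.
\end{enumerate}}
\medskip

The hyperimmune degrees include all nonzero degrees below $\mathbf 0'$, and
the sets of hyperimmune degree form a conull and comeager class; see
\cite{DH}. Thus, although a typical set $A$ has nonlinear $\Deg(A)$, it is
Turing equivalent to a set $U$ with $\Deg(U)\cong(\Q,\leq)$.

The oracle $\emptyset'$ in (a) cannot be replaced by $\emptyset''$. The example
that shows this also completes the list of dense orders, with no restriction
on the representative.

\medskip
\noindent
\textbf{Theorem (Corollary~\ref{cor:dense}).}
\emph{The dense linear orders with more than one point that are isomorphic to
some $\Deg(A)$ are exactly those of type $\eta$ or $1+\eta$. The type $1+\eta$
is realized by a set below $\emptyset''$, and by no set below $\emptyset'$.}
\medskip

Behind the Main Theorem is an algebraic statement. Join makes $\Deg(A)$ an
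ordered semigroup. In Theorem~\ref{thm:realization} we realize in this way the
semigroup of order units of any countable dimension group that has one, using
a c.e.\ set if the group has a $\Sigma^0_3$ presentation. The example of
\cite{CinDense} corresponds to the group $\Z[1/2]$. Conversely,
Theorem~\ref{thm:converse} shows that a linear $\Deg(A)$ with
$A\leq_T\emptyset'$ always consists of the order units of a
$\Sigma^0_3$-presented linearly ordered group.

We take from \cite{CinDense} the finite-one cancellation lemma and the idea of
nested finite blocks on which c.e.\ sets have constant occupancy. To obtain
c.e.\ sets, we assemble the blocks on a tree, where blocks built on a wrong
guess can be dismantled. The method descends from Friedberg's maximal set
construction and from Lachlan's realization of $\Sigma^0_3$ Boolean algebras
by hyperhypersimple sets \cite{Lachlan}. The Turing degree is controlled by a
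separate permitting argument. The key step in the converse is in the spirit of
the Owings splitting theorem \cite{Owings}, and the example of type $1+\eta$
is modelled on the constructions by Lachlan and Robinson of $r$-maximal sets
without maximal supersets (see \cite[Chapter~X]{Soare}).

\section{Preliminaries}\label{sec:preliminaries}

Our notation follows Soare \cite{Soare}. In particular $(\varphi_e)$ and
$(W_e)$ are the standard lists of partial computable functions and c.e.\ sets,
and $\subseteq^*$ is inclusion up to a finite set. Finite sets are coded by
canonical indices. A Turing degree is \emph{hyperimmune} if it computes a
function that has no computable majorant.

It is convenient to allow domains other than $\N$, as in the theory of
recursive equivalence types \cite{DM}. A \emph{coloured set} is a c.e.\ set,
its domain, together with an arbitrary map from the domain to $\{0,1\}$. A set
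$A\subseteq\N$ is regarded as $\N$ coloured by the characteristic function of
$A$. An \emph{embedding} of $X$ into $Y$ is a colour-preserving partial
computable injection from the domain of $X$ into that of $Y$. We write
$X\leq_1Y$ if there is one. A surjective embedding is an \emph{isomorphism};
its inverse is again an embedding. A coloured set with infinite domain is
isomorphic to a subset of $\N$, and we identify it with such a set when
speaking of degrees.

We write $X\join Y$ for the disjoint union, $kX$ for the disjoint union of
$k\geq0$ copies of $X$, $\Cyl(X)$ for that of $\N$ copies, and $X\res W$ for
the restriction of $X$ to a c.e.\ set $W$. If the domain of $X$ is partitioned
into finitely many c.e.\ sets, then $X$ is isomorphic to the join of the
corresponding restrictions. Numbering the points of each fibre shows that
\[
  X\leq_{\bfo}Y\iff X\leq_1kY\text{ for some }k\geq1.
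\]
In that case $X$ is isomorphic to a join of $k$ restrictions of $Y$.

The following result is \cite[Lemma~4.1]{CinDense}. Here $\leq_{\fo}$ denotes
many-one reducibility by a function with finite fibres.

\begin{lemma}[Finite-one cancellation]\label{lem:cancellation}
For $P,Q,Z\subseteq\N$, if $P\join Z\leq_1Q\join Z$ and $Z\leq_{\fo}Q$, then
$P\leq_1Q$.
\end{lemma}

Taking $P=B\join Z$ and $Q=B$, we get, for all $B,Z\subseteq\N$,
\begin{equation}\label{eq:absorb}
  Z\join Z\leq_1Z\ \text{ and }\ Z\leq_{\bfo}B
  \quad\Longrightarrow\quad B\join Z\equiv_1B.
\end{equation}

We turn to the algebra. All groups are countable and abelian. An \emph{order
unit} of a partially ordered group $G$ is an element $u\geq0$ such that each
$g\in G$ satisfies $g\leq ku$ for some $k\geq1$. The order units form an
ordered semigroup $G^{++}$; for $G=0$ it has one element. A \emph{dimension
group} is a directed partially ordered group in which $kg\geq0$ implies
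$g\geq0$ for $k\geq1$, and in which $a_0,a_1\leq b_0,b_1$ implies
$a_0,a_1\leq c\leq b_0,b_1$ for some $c$. Every linearly ordered group is a
dimension group.

A \emph{diagram} is a sequence $(M_n)_{n\in\N}$ of nonnegative integer matrices
without zero rows, where $M_n$ has size $k_{n+1}\times k_n$, all $k_n\geq1$,
and $k_0=1$. Put $M_{N,n}=M_{N-1}\cdots M_n$ for $N\geq n$. The \emph{limit} of
the diagram is the direct limit of the groups $\Z^{k_n}$, ordered
coordinatewise. If $\iota_n$ is the canonical map from $\Z^{k_n}$ to the limit,
then
\[
  \iota_n(x)\leq\iota_n(y)\iff
  M_{N,n}\,x\leq M_{N,n}\,y\ \text{ for some }N\geq n,
\]
and $\iota_0(1)$ is an order unit. We use the Effros--Handelman--Shen theorem
in its unital form \cite{EHS}, \cite[Chapter~3]{Goodearl}: \emph{a nonzero
countable dimension group with order unit $u$ is the limit of a diagram with
$\iota_0(1)=u$.}

A partially ordered group is \emph{$\Sigma^0_3$-presented} if it has generators
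$g_0,g_1,\ldots$ for which the set of finitely supported integer vectors $a$
with $\sum_ea_eg_e\geq0$ is $\Sigma^0_3$. For such groups a diagram can be found
by a search.

\begin{lemma}[Effective diagrams]\label{lem:diagram}
A nonzero $\Sigma^0_3$-presented dimension group $G$ with an order unit $u$ is
the limit of an $\emptyset''$-computable diagram in which all column sums are
at most $2$.
\end{lemma}

\begin{proof}
The oracle $\emptyset''$ enumerates the true inequalities between words in the
generators. We define matrices $M_n$ and positive homomorphisms
$\theta_n:\Z^{k_n}\to G$, starting with $\theta_0(1)=u$. At step $n$, search for
$M_n$, nonnegative and without zero rows, and for a positive $\theta_{n+1}$,
such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\theta_{n+1}M_n=\theta_n$, and $g_n$ is in the range of $\theta_{n+1}$;
\item $M_{n+1,r}\,x\geq0$ whenever $r\leq n$, $x\in\{-n,\ldots,n\}^{k_r}$, and
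      $\theta_r(x)\geq0$ is enumerated within $n$ steps.
\end{enumerate}
A correct choice is certified by finitely many inequalities in $G$. To see that
one exists, fix any diagram $(M'_N)$ for $(G,u)$. Lift the $\theta_n$-images of
the basis vectors to nonnegative vectors at a level $N$ of that diagram. Take
these as the columns of $M_n$, and take the canonical map as $\theta_{n+1}$.
After pushing the lifts forward to a large enough $N$, we have (i), (ii) and
$M_{n+1,0}=M'_{N,0}$. The last vector is strictly positive, so $M_n$ has no
zero row.

By (i) and (ii), the maps $\theta_n$ induce an isomorphism of ordered groups
from the limit onto $G$. Finally, factor each $M_n$ as several doubling maps
$x\mapsto(x,x)$ followed by a matrix with column sums at most $1$ and no zero
row. This leaves the limit unchanged.
\end{proof}

The next definition says what it means for a set to be patterned on a diagram.
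Let $A\subseteq\N$, let $D$ be a c.e.\ set meeting both $A$ and $\overline A$,
and put
\[
  Z=\Cyl(A\res D).
\]
Call a coloured set $X$ \emph{negligible} if $X\leq_1Z$. For this it suffices
to have a colour-preserving partial computable map from $X$ to $A\res D$,
injective or not. Call a c.e.\ set $W$ negligible if $A\res W$ is. Then $D$,
all finite sets and all c.e.\ subsets of $\overline A$ are negligible, and
negligibility passes to c.e.\ subsets and finite unions.

A binary relation $E$ \emph{preserves} $A$ if $A(z)=A(y)$ for all $(z,y)\in E$.
It \emph{leaves} a set $K$ if it contains a pair $(z,y)$ with $z\in K$ and
$y\notin K$. We fix a standard list $(E_e)$ of the c.e.\ binary relations.

\begin{definition}\label{def:blocks}
A \emph{block system} for $(A,D)$ over a diagram $(M_n)$ consists of a c.e.\
family of nonempty finite sets for each $n$ and each $1\leq i\leq k_n$, called
the \emph{$n$-blocks of type $i$}, with the properties below. No uniformity in
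$n$ is required.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item The $n$-blocks are pairwise disjoint, each has one type, and $A$ is
      constant on each. Their union $R_n$ is computable, and $\overline{R_n}$ is
      negligible. The $0$-blocks are singletons. An $(n+1)$-block of type $j$
      is a union of $n$-blocks, exactly $M_n(j,i)$ of which have type $i$.
\item For each c.e.\ set $W$ there are $n$, $x\in\N^{k_n}$ and a computable
      $W^*\subseteq W\cap R_n$ such that $W\setminus W^*$ is negligible and
      $W^*$ has exactly $x_i$ points in each $n$-block of type $i$.
\item For each $n$ and each c.e.\ relation $E$ preserving $A$, there is
      $N\geq n$ with the following property. For each $1\leq j\leq k_N$, there
      is a union $K$ of $n$-blocks, exactly $M_{N,n}(j,i)$ of which have type
      $i$, such that $K\cap D=\varnothing$ and $E$ does not leave $K$.
\end{enumerate}
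\end{definition}

\section{The block system construction}\label{sec:construction}

We build the blocks first and choose the colours afterwards. The construction
of the blocks sets aside finite \emph{test sets} on which the relations $E_e$
can be defeated. The following lemma colours them within a prescribed degree.

\begin{lemma}[Colouring]\label{lem:colouring}
Let $(\cF_e)_{e\in\N}$ be disjoint, uniformly c.e.\ families of finite sets of
even numbers. Suppose that the members of $\bigcup_e\cF_e$ are pairwise
disjoint and that $E_e$ leaves every member of $\cF_e$. Then every nonzero
c.e.\ weak truth-table degree contains a c.e.\ set $A$, and every hyperimmune
Turing degree contains a set $A$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the even part of $A$ is a union of members of $\bigcup_e\cF_e$, and both
      colours occur among the odd numbers;
\item if $E_e$ preserves $A$, then $\cF_e$ is finite.
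\end{enumerate}
\end{lemma}

\begin{proof}
Take $C$ in the given degree. In the first case, take $C$ c.e.\ and let $p$ be
a computable injective enumeration of it. In the second, take a strictly
increasing $h\leq_TC$ with no computable majorant, and let $p(s)$ be the least
$b$ with $h(b)\geq s$. In both cases,
\begin{equation}\label{eq:permitting}
  \text{no computable $t$ satisfies $p(s)>b$ for all $b$ and all $s\geq t(b)$.}
\end{equation}
Indeed, such a $t$ would decide $C$ in the first case, and would majorize $h$
in the second, since $p(h(b))=b$.

Split the odd numbers into consecutive sets $O_0,O_1,\ldots$ with $|O_n|=n+1$.
We enumerate $A$ in stages. Requirement $e$ is \emph{satisfied} if it has acted
and exactly one member of the pair with which it last acted is currently in
$A$. It then \emph{restrains} the other member.

At stage $s$ we code the number $n=p(s)$ in the first case. In the second case
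we code $n=s$, provided that $s\in C$. To code $n$, put into $A$ the least
element of $O_n$ not restrained by a requirement $e<n$. Then consider
$e=0,\ldots,s$ in turn. Suppose that $e$ is not satisfied, and that there are
$K\in\cF_{e,s}$ and $(z,y)\in E_{e,s}$ with
\[
  z\in K,\qquad y\notin K,\qquad p(s)\leq\min K,
\]
such that no element of $K$ is in $A$ or is restrained by a requirement $e'<e$.
Then $e$ acts with the least such choice: it puts $K$ into $A$ if $y$ is not
yet in $A$, and enumerates nothing otherwise. Either way it becomes satisfied.

Clause (i) is clear, and $n\in C$ if and only if $A$ meets $O_n$. In the first
case $A$ is c.e., and $x$ enters $A$ only at a stage $s$ with $p(s)\leq x$, so
$A\equiv_{wtt}C$. In the second case the construction is $C$-computable, and
$x$ can enter only by stage $h(x)$, so $A\equiv_TC$.

Each requirement acts finitely often. Indeed, once the requirements $e'<e$ have
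stopped acting and the coding of the numbers $n\leq e$ is over, one further
action satisfies $e$ forever.

Suppose that $E_e$ preserves $A$ and that $\cF_e$ is infinite. After some stage
$s_0\geq e$, requirement $e$ is unsatisfied and does not act. Only $e$
enumerates members of $\cF_e$. So, with finitely many exceptions, these members
are disjoint from $A$ and from the finite set of numbers ever restrained by
requirements $e'<e$. Given $b$, compute a stage $t(b)>s_0$ by which a
nonexceptional $K\in\cF_e$ with $\min K\geq b$ has appeared, together with a
pair of $E_e$ leaving it. Since $e$ does not act, $p(s)>b$ for all $s\geq t(b)$.
This contradicts \eqref{eq:permitting} and proves (ii).
\end{proof}

We now produce the blocks, the set $D$ and the test sets. The outcomes on the
tree serve two purposes: they homogenize the c.e.\ sets, and in doing so they
decode $\emptyset''$, and hence the diagram.

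\begin{theorem}[Block System Construction]\label{thm:construction}
Let $G$ be a nonzero $\Sigma^0_3$-presented dimension group with an order unit.
There are a c.e.\ set $D$ and a diagram with limit $G$ such that every nonzero
c.e.\ weak truth-table degree contains a c.e.\ set $A$, and every hyperimmune
Turing degree contains a set $A$, for which $(A,D)$ has a block system over
that diagram.
\end{theorem}

\begin{proof}
Fix a program that computes a diagram as in Lemma~\ref{lem:diagram} from the
oracle $\mathrm{Inf}=\{e:W_e\text{ is infinite}\}\equiv_T\emptyset''$. Put
\[
  V_{2e}=W_e,\qquad V_{2e+1}=\{x:x<|W_e|\}.
\]
Let $n\mapsto e(n)$ be a computable function taking every value infinitely
often.

\medskip
\noindent
\textbf{The tree.}
An \emph{outcome} at level $n$ is a subset of $\{0,\ldots,2^n-1\}$. Order these
outcomes computably from left to right so that proper supersets of $c$ lie to
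the left of $c$. A \emph{node} of length $n$ is a sequence
$\sigma=(c_0,\ldots,c_{n-1})$ with $c_r$ an outcome at level $r$. Incomparable
nodes are ordered from left to right by their first difference. ``At or beyond
$\sigma$'' means at a node having $\sigma$ as an initial segment. For $2e+1<n$,
the node $\sigma$ \emph{guesses} that $e\in\mathrm{Inf}$ if
$c_{2e+1}\neq\varnothing$, and that $e\notin\mathrm{Inf}$ otherwise.

To each node $\sigma$ of length $n$ we computably attach a \emph{template},
which is a list $I_1,\ldots,I_k$ of disjoint nonempty subsets of
$\{0,\ldots,2^n-1\}$, and a matrix $M_\sigma$ with $k$ columns. The template of
the root is the single set $\{0\}$. Suppose that $\sigma$ has its template and
that exactly $r$ of its proper initial segments have been declared
\emph{active}. Run the program for matrix number $r$ for $n$ steps, using only
the guesses of $\sigma$ as oracle answers. If it returns a nonempty nonnegative
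integer matrix with $k$ columns, no zero row and column sums at most $2$, let
that be $M_\sigma$ and declare $\sigma$ active. Otherwise let $M_\sigma$ be the
identity. All children of $\sigma$ get the same template. Its $j$-th member is
formed by taking, for each $i$, exactly $M_\sigma(j,i)$ of the two sets $I_i$
and $2^n+I_i$, with no set used for two values of $j$. The bound on the column
sums makes this possible.

\medskip
\noindent
\textbf{The construction.}
An \emph{$n$-packet} is a tuple $T$ of $2^n$ distinct even numbers, and $T[I]$
is the set of its entries at the positions in $I$. For $N\geq n$, an $N$-packet
is a concatenation of $2^{N-n}$ many $n$-packets, called its
\emph{$n$-segments}. At any moment finitely many disjoint packets are located
on the tree. Those at a node of length $n$ are $n$-packets. At most one of them
is the \emph{follower} of that node, and the others are its \emph{spares}. To
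\emph{discard} a packet or segment is to enumerate its entries into $D$; they
are never used again. Initially $D$ consists of the odd numbers.

Stage $s$ begins with an inspection of the followers. Let $T$ be the follower
of $\sigma$, and let $e=e(|\sigma|)$. If $E_{e,s}$ leaves $T[I]$ for some member
$I$ of the template of $\sigma$, put one such set $T[I]$ into $\cF_e$, and
remove and discard $T$.

Next we \emph{visit} the root with the packet $(2s)$. A visit to a node $\sigma$
of length $n$ with a packet $T$ proceeds as follows.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\sigma$ has no follower and this is an odd-numbered visit to $\sigma$,
      then $T$ becomes its follower and the stage ends. Otherwise $T$ becomes a
      spare of $\sigma$.
\item The \emph{pool} of an outcome $c$ consists of the spares of $\sigma$ and
      the $n$-segments of all packets at or beyond the nodes $\sigma^\frown d$
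      with $d$ to the right of $c$. Find the leftmost $c$ whose pool has two
      distinct members $T_0,T_1$ with $T_0[c]\cup T_1[c]\subseteq V_{n,s}$. If
      there is none, the stage ends.
\item Remove from the tree all packets contributing to this pool, discard the
      members of the pool other than $T_0,T_1$, and visit $\sigma^\frown c$ with
      the concatenation $T_0T_1$.
\end{enumerate}
The stage terminates because only $s+1$ even numbers have been introduced. By
induction, every $|\sigma|$-segment of a packet at or beyond $\sigma$ is a packet
with which $\sigma$ has been visited.

The families $\cF_e$ satisfy the hypotheses of Lemma~\ref{lem:colouring}. Let
$A$ be a set in the desired degree given by that lemma.

\medskip
\noindent
\textbf{The true path.}
There is a path $\sigma_0,\sigma_1,\ldots$ from the root such that each
$\sigma_n$ is visited infinitely often, while no node to its left is visited
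after some stage $s_n$. Indeed, given $\sigma_n$, its spares are removed after
stage $s_n$ only when one of its children is visited. It receives infinitely
many spares, and any two spares qualify for the outcome $\varnothing$. Hence
some child is visited infinitely often, and we let $\sigma_{n+1}$ be the
leftmost such child. From now on $M_n$ denotes $M_{\sigma_n}$.

Let $\cP_n$ be the infinite c.e.\ family of packets with which $\sigma_n$ is
visited after stage $s_n$. A proper initial segment of $\sigma_n$ removes
packets at or beyond $\sigma_n$ only in order to visit a node to the left of
$\sigma_n$. Consequently:
\begin{equation}\label{eq:stable}
  \parbox{0.82\textwidth}{a member of $\cP_n$ remains an $n$-segment of a packet
  at or beyond $\sigma_n$, either forever or until all its entries are
  discarded together.}
\end{equation}
In particular the members of $\cP_n$ are pairwise disjoint. The node $\sigma_n$
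is visited with only finitely many packets outside $\cP_n$. So, by increasing
$s_1,s_2,\ldots$ in turn, we may assume that both halves of each member of
$\cP_{n+1}$ belong to $\cP_n$. The $n$-blocks of type $i$ are defined to be the
sets $T[I_i]$, where $T\in\cP_n$ and $I_i$ is the $i$-th member of the template
of $\sigma_n$.

\medskip
\noindent
\textbf{Verification of (B1).}
Let $P_n$ be the set of all entries of members of $\cP_n$. When $\sigma_n$ is
visited, there are no packets to its right and no spares at its proper initial
segments. A number on the tree that is not in $P_n$ must therefore lie to the
left of $\sigma_n$, or in a follower of a proper initial segment of $\sigma_n$,
or in a packet with which $\sigma_n$ was visited by stage $s_n$. The number of
these exceptions is bounded independently of the visit. Hence
\begin{equation}\label{eq:cover}
  \overline D\subseteq^*P_n.
\end{equation}
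For almost every number we can thus wait until it enters $P_n$ or $D$, and
after entering $D$ it cannot enter $P_n$. So $P_n$ is computable, and so is the
union $R_n$ of the $n$-blocks.

Suppose that a test set meets $T\in\cP_n$. By \eqref{eq:stable}, it was taken
from a follower at or beyond $\sigma_n$ having $T$ as a segment. By the
definition of the templates, it meets $T$ in a union of $n$-blocks. Thus $A$ is
constant on $n$-blocks and disjoint from $P_n\setminus R_n$. With
\eqref{eq:cover}, this shows that $\overline{R_n}$ is negligible. The other
assertions of (B1) are built into the templates.

\medskip
\noindent
\textbf{Verification of (B2).}
Let $\sigma_{n+1}=\sigma_n{}^\frown c$, and let $V_n^*$ be the union of the sets
$T[c]$, where $T$ ranges over the halves of members of $\cP_{n+1}$. This is a
computable subset of $V_n$. We claim that
\begin{equation}\label{eq:homogeneous}
  V_n\setminus V_n^*\subseteq^*D.
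\end{equation}
Otherwise, by \eqref{eq:cover} and \eqref{eq:stable}, infinitely many of those
halves stay at or beyond $\sigma_{n+1}$ forever and have an entry in $V_n$ at a
position outside $c$. Two of them share such a position $j$. From some stage on,
they lie in the pool of $c\cup\{j\}$ at $\sigma_n$ and pass the test in (2).
Every later even-numbered visit to $\sigma_n$ then leads to the left of
$\sigma_{n+1}$, which is impossible.

The set $V_n^*\cap R_{n+1}$ meets an $(n+1)$-block in a number of points that
depends only on its type. The rest of $V_n$ is negligible by
\eqref{eq:homogeneous} and (B1). Every c.e.\ set is some $V_n$, so (B2) holds.

\medskip
\noindent
\textbf{Verification of (B3).}
Suppose that $E_e$ preserves $A$, so that $\cF_e$ is finite. If $e(N)=e$, then
from some stage on no follower of $\sigma_N$ is removed. Hence $\sigma_N$
acquires a permanent follower $T_N$. Its entries are outside $D$, and $E_e$
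leaves none of the sets $T_N[I_j]$ given by the template of $\sigma_N$. These
infinitely many packets $T_N$ are pairwise disjoint. Given $n$, we can therefore
choose $N\geq n$ such that all $n$-segments of $T_N$ belong to $\cP_n$. The sets
$T_N[I_j]$ then witness (B3).

\medskip
\noindent
\textbf{The limit of the diagram.}
The preceding argument, applied to the empty relation, shows that $\overline D$
is infinite. Let $n=2e+1$ and $\sigma_{n+1}=\sigma_n{}^\frown c$. If $W_e$ is
infinite, then $V_n=\N$, and \eqref{eq:homogeneous} forces $c\neq\varnothing$.
If $W_e$ is finite, then so is $V_n^*$, and $c=\varnothing$ because $\cP_{n+1}$
is infinite. Thus all guesses on the true path are correct. It follows that the
path has infinitely many active nodes, and that $(M_n)$ is the original diagram
with identity matrices inserted. Its limit is $G$.
\end{proof}

If the complexity of $A$ is of no concern, the tree is unnecessary and any
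diagram can be used. The blocks are then selected as in
\cite[Lemma~3.1]{CinDense}.

\begin{lemma}[Arbitrary diagrams]\label{lem:arbitrary}
Over every diagram there is a block system for some pair $(A,D)$.
\end{lemma}

\begin{proof}
Let $D=\{0,1\}$, and let the $0$-blocks be the singletons outside $D$. Suppose
that we have infinitely many $n$-blocks of each type $i$, and set aside one of
them, $K_{n,i}$. Let $x_i$ be greatest such that infinitely many $n$-blocks of
type $i$ contain at least $x_i$ elements of $W_n$. Omitting $K_{n,i}$ and the
finitely many blocks that contain more, we get a computable sequence of blocks
of type $i$, with increasing minima, each containing exactly $x_i$ elements of
$W_n$. Draw on these sequences in order to form infinitely many $(n+1)$-blocks
of each type, as prescribed by $M_n$. Each sequence is used completely or not at
all, so $R_{n+1}$ is computable. So is $W_n\cap R_{n+1}$, since we know its size
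in each block.

The sets $K_{n,i}$ are pairwise disjoint. If $A$ is the union of $\{1\}$ with
any collection of them, then $A$ is constant on blocks and $A\subseteq^*R_n$ for
all $n$, which gives (B1) and (B2). We choose the collection by finite
extensions. At step $e$, suppose that a pair $(z,y)\in E_e$ leaves some
$K_{n,i}$ that is still uncoloured. Fix the colour of $y$, by colouring another
of the sets if necessary, and give $K_{n,i}$ the opposite colour. Sets never
coloured receive colour $0$. Now a c.e.\ relation preserving $A$ leaves only
finitely many $K_{n,i}$, and (B3) follows.
\end{proof}

\section{From block systems to order units}\label{sec:units}

A block system determines all of $\Deg(A\join Z)$. Property (B1) supplies
reductions, (B3) rules out any further ones, and (B2) shows that no one-one
degree has been missed.

\begin{theorem}[Blocks-to-Units]\label{thm:units}
Suppose that $(A,D)$ has a block system over a diagram with limit $G$. Put
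$Z=\Cyl(A\res D)$ and $U=A\join Z$. Then $U\equiv_mA$, and
$\Deg(U)\cong G^{++}$ as ordered semigroups.
\end{theorem}

\begin{proof}
The first assertion is clear. Write $X\approx Y$ for
$X\join Z\equiv_1Y\join Z$. This relation respects joins, and it ignores
negligible summands because $Z\join Z\equiv_1Z$. For $x\in\N^{k_n}$, let
$A_n(x)$ be the coloured set of all pairs $(K,t)$ with $K$ an $n$-block, of type
$i$ say, and $t<x_i$. The pair has the colour of $K$.

\medskip
\noindent
\textbf{Step 1: inequalities in $G$ give reductions.}
An $(n+1)$-block of type $j$ contains the first coordinates of exactly
$(M_nx)_j$ points of $A_n(x)$. Hence the points $(K,t)$ with $K\subseteq R_{n+1}$
form a copy of $A_{n+1}(M_nx)$. The remaining points can be recognized
computably, and $(K,t)\mapsto\min K$ maps them into the negligible set
$\overline{R_{n+1}}$. Therefore
\[
  A_n(x)\approx A_{n+1}(M_nx).
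\]
For $g\geq0$ in $G$, choose $x\in\N^{k_n}$ with $g=\iota_n(x)$, and put
$S_g=A_n(x)\join Z$. Passing to a sufficiently high common level, we see that
the one-one degree of $S_g$ depends only on $g$, that
$S_g\join S_h\equiv_1S_{g+h}$, and that $g\leq h$ implies $S_g\leq_1S_h$. By
(B1), $U\equiv_1S_u$ for $u=\iota_0(1)$.

\medskip
\noindent
\textbf{Step 2: reductions give inequalities in $G$.}
Let $f$ embed $A_n(x)\join Z$ into $A_n(y)\join Z$. On both sides define
$\pi(K,t)=\min K$ on the first summand, and $\pi(d,t)=d\in D$ on $Z$. The
relation $E$ consisting of all pairs $(\pi(p),\pi(f(p)))$ is c.e.\ and preserves
$A$. Take $N$ as in (B3), fix $j$, and let $K'$ be the set that (B3) provides.
As $K'$ misses $D$, the set $\pi^{-1}(K')$ has $(M_{N,n}x)_j$ points in the
source and $(M_{N,n}y)_j$ points in the target. Since $E$ does not leave $K'$,
the map $f$ injects the former into the latter. Thus $M_{N,n}x\leq M_{N,n}y$,
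and we have proved
\begin{equation}\label{eq:order}
  S_g\leq_1S_h\iff g\leq h.
\end{equation}

\medskip
\noindent
\textbf{Step 3: exhaustivity.}
Let $B\equiv_{\bfo}U$. Since $B\leq_1kA\join kZ$ for some $k$, the set $B$ is
isomorphic to the join of a negligible coloured set and finitely many
restrictions $A\res W$. By (B2), each of the latter satisfies
$A\res W\approx A_n(x)$ for some $n$ and $x$. Hence $B\join Z\equiv_1S_g$ for some
$g\geq0$, and $B\equiv_1S_g$ by \eqref{eq:absorb}. Finally, by \eqref{eq:order},
$S_g\equiv_{\bfo}S_u$ if and only if $g\leq ku$ and $u\leq kg$ for some $k$. This
says that $g$ is an order unit.
\end{proof}

\begin{theorem}[Realization]\label{thm:realization}
Let $G$ be a countable dimension group with an order unit. There is a set $U$
with $\Deg(U)\cong G^{++}$ as ordered semigroups. If $G$ is
$\Sigma^0_3$-presented, then every nonzero c.e.\ weak truth-table degree contains
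such a c.e.\ set, and every hyperimmune Turing degree contains such a set.
\end{theorem}

\begin{proof}
If $G\neq0$, apply Theorem~\ref{thm:units} to a block system given by
Lemma~\ref{lem:arbitrary} or Theorem~\ref{thm:construction}. If $G=0$, take
$U=\Cyl(C)$ for a suitable $C$ in the desired degree. Any $B\equiv_{\bfo}U$
satisfies $B\leq_1kU\equiv_1U$ for some $k$, and $U\leq_1B$ by \eqref{eq:absorb}.
\end{proof}

For instance, $G=\Q$ gives a c.e.\ set $U$ for which $\Deg(U)$, with join, is the
ordered semigroup of positive rationals. The group $\Z^k$ with the coordinatewise
order gives the product order on $\N^k$.

\section{From linearity to ordered groups}\label{sec:converse}

We now start from an arbitrary set $A$ and attach a group to it. For coloured
sets $X,Y\leq_{\bfo}A$, put
\[
  X\preceq Y\iff X\join A\leq_1Y\join A.
\]
This preorder respects joins. If $X'\leq_{\bfo}A$ and $X\join X'\preceq Y\join X'$,
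then Lemma~\ref{lem:cancellation}, with $P=X\join A$, $Q=Y\join A$ and
$Z=X'\join A$, gives $X\preceq Y$. The quotient is therefore a cancellative
commutative monoid, and its order extends to its group of differences $G(A)$.
Writing $v(X)\in G(A)$ for the class of $X$, we have
\[
  v(X\join Y)=v(X)+v(Y),\qquad v(X)\leq v(Y)\iff X\preceq Y.
\]
Each $B\equiv_{\bfo}A$ has $v(B)\in G(A)^{++}$, and by
Lemma~\ref{lem:cancellation} the relations $\preceq$ and $\leq_1$ agree on such
sets. So $v$ embeds the ordered semigroup $\Deg(A)$ into $G(A)^{++}$. If $\Deg(A)$
is linear, then so is $G(A)$, because $X\join A\equiv_{\bfo}A$ for all
$X\leq_{\bfo}A$.

The difficulty is to show that the embedding is onto. The range of a one-one
reduction need not have a c.e.\ complement, so a positive difference need not
be the value of any coloured set. We prepare for this with an orbit argument.

\begin{lemma}[Orbits]\label{lem:orbits}
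If $X\preceq Y$, then $X$ has a restriction $X_0$ to a c.e.\ set such that
$X_0\leq_1Y$ and $v(X_0)=v(X)$.
\end{lemma}

\begin{proof}
Let $f$ embed $X\join A$ into $Y\join A$, and identify the two copies of $A$.
From each point of $X$, iterate $f$ for as long as the values stay in $A$. As $f$
is injective, these orbits are disjoint and have no repetitions. Let $X_0$ be the
part of $X$ whose orbits reach $Y$, let $Y_0$ be the set of their endpoints, and
let $W$ be the set of points of the middle summand $A$ that lie on some orbit.
All three domains are c.e., and following orbits is an isomorphism from $X_0$ to
$Y_0$. Moreover, $f$ restricts to an isomorphism from $X\join(A\res W)$ onto
$Y_0\join(A\res W)$. Hence $v(X)=v(Y_0)=v(X_0)$.
\end{proof}

The next lemma is the step that fails for sets below $\emptyset''$.

\begin{lemma}[Complementation]\label{lem:complementation}
Suppose that $A\leq_T\emptyset'$ and that $G(A)$ is linearly ordered. For every
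set $B\leq_{\bfo}A$ and every c.e.\ set $W$, there is a computable $R\subseteq W$
with $v(B\res R)=v(B\res W)$.
\end{lemma}

\begin{proof}
We enumerate sets $V_0,V_1\subseteq W$, whose indices we may use by the recursion
theorem. For $j=2e+i$ with $i<2$, consider the statement
\[
  (\ast_j)\qquad
  \varphi_e\text{ embeds }(B\res V_i)\join A\text{ into }(B\res V_{1-i})\join A.
\]
Since $A,B\leq_T\emptyset'$, it is $\Pi^0_2$ uniformly in $j$ and the indices.
Hence there is a computable relation ``$j$ \emph{signals} at stage $t$'' such
that $(\ast_j)$ holds if and only if $j$ signals infinitely often.

Suppose that $x$ enters $W$ at stage $s$. Look for the least $j\leq x$ that
signals at some stage $t$ with $x\leq t\leq s$. If there is none, put $x$ into both
sets. If it is $j=2e+i$, put $x$ into $V_i$, and put it into $V_{1-i}$ as well if
some $j'<j$ signals after stage $s$.

By linearity, some $(\ast_j)$ holds. Take the least such $j=2e+i$. Let $t(x)$ be
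the first stage $t\geq x$ at which $j$ signals; this is a total computable
function. Consider $x\in W$ larger than $j$ and than every stage at which some
$j'<j$ signals. If $x$ enters $W$ at or after stage $t(x)$, it goes into $V_i$
only. If it enters earlier, then the search finds either nothing or a number
greater than $j$, and $x$ ends up in both sets. Thus $F=W\setminus V_i$ is finite,
and $V_{1-i}$ is computable.

By $(\ast_j)$,
\[
  v(B\res W)=v(B\res V_i)+v(B\res F)\leq v(B\res V_{1-i})+v(B\res F).
\]
So the c.e.\ set $W'=W\setminus V_{1-i}$ satisfies $B\res W'\preceq B\res F$.
Lemma~\ref{lem:orbits} gives a finite $F'\subseteq W'$ with
$v(B\res F')=v(B\res W')$. Take $R=V_{1-i}\cup F'$.
\end{proof}

\begin{theorem}[Linearity-to-Groups]\label{thm:converse}
If $A\leq_T\emptyset'$ and $\Deg(A)$ is linear, then $G(A)$ is a
$\Sigma^0_3$-presented linearly ordered group with an order unit, and
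$\Deg(A)\cong G(A)^{++}$ as ordered semigroups.
\end{theorem}

\begin{proof}
The elements $v(A\res W_e)$ generate $G(A)$. An inequality between finite sums of
them asserts that some index satisfies a $\Pi^0_2$ condition like $(\ast_j)$, so
it is $\Sigma^0_3$. It remains to show that each order unit $g$ is the value of a
set in $[A]_{\bfo}$.

Write $g=v(Y)-v(Y')$. After joining $A$ to both, we may assume that $Y$ is a
subset of $\N$ and that $Y'\leq_1Y$. Then $Y'$ is isomorphic to some $Y\res W$.
Lemma~\ref{lem:complementation} gives a computable $R$ with $v(Y\res R)=v(Y')$,
and so $X=Y\res\overline R$ has value $g$.

As $g$ is an order unit, $A\preceq kX$ for some $k\geq1$. By
Lemmas~\ref{lem:orbits} and~\ref{lem:complementation}, there is a computable $R'$
with $A\res R'\leq_1kX$ and $v(A\res R')=v(A)$. Put
$B=X\join(A\res\overline{R'})$. Then $v(B)=g$, $B\leq_{\bfo}A$ and $A\leq_1kB$. In
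particular $B$ has infinite domain, so it represents an element of $\Deg(A)$.
\end{proof}

\section{The linear degrees}\label{sec:linear}

By Theorems~\ref{thm:realization} and~\ref{thm:converse}, the linearly ordered
semigroups $\Deg(A)$ with $A\leq_T\emptyset'$ are exactly the semigroups $G^{++}$,
for $G$ a $\Sigma^0_3$-presented linearly ordered group with an order unit. To
list their order types we use three classical facts. A countable linearly ordered
group has type $\zeta^\alpha$ or $\zeta^\alpha\eta$ for a countable ordinal
$\alpha$ (Mal'tsev \cite{Maltsev}; see also \cite[Chapter~8]{Rosenstein}). There
is a computable linear order of type $\CK(1+\eta)$ (Harrison \cite{Harrison}). A
well-founded arithmetical tree has rank less than $\CK$ (Spector; see
\cite{Sacks}).

\begin{corollary}\label{cor:main}
Conditions \textup{(a)--(d)} of the Main Theorem are equivalent.
\end{corollary}

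\begin{proof}
Both (b) and (c) imply (a), the latter because $\mathbf0'$ is hyperimmune.

Let $G\neq0$ be a linearly ordered group with order unit $u$, and let $H$ be the
convex subgroup of those $h$ with $k|h|<u$ for all $k$. The order units of $G$ are
the members of the strictly positive cosets of $H$. The quotient $G/H$ is
archimedean, hence cyclic or densely ordered. If $H$ has type $\tau$, then $G^{++}$
accordingly has type $\tau\omega$ or $\tau\eta$.

Assume (a). Since $\eta\omega=\eta\eta=\eta$, Theorem~\ref{thm:converse} and
Mal'tsev's theorem show that $L$ has type $1$, $\zeta^\alpha\omega$ or
$\zeta^\alpha\eta$. Theorem~\ref{thm:converse} also gives an arithmetical copy of
$L$. If the bound on $\alpha$ in (d) failed, this copy would have a closed interval
$J$ containing a suborder of type $\zeta^{\CK}$ but none of type $\eta$. Consider
the arithmetical tree of sequences $\varnothing=F_0\subset\cdots\subset F_m$ of
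finite subsets of $J$ in which $F_{r+1}$ adds one point to each of the $|F_r|+1$
gaps of $F_r$. It is well founded, since a path would give a suborder of type
$\eta$. If every gap of $F_m$ contains a copy of $\zeta^\beta$, then the sequence
has rank at least $\beta$. This follows by induction, because
$\zeta^\gamma+1+\zeta^\gamma$ embeds into $\zeta^\beta$ for $\gamma<\beta$. So the
tree has rank at least $\CK$, a contradiction. This proves (d).

Assume (d). By Theorem~\ref{thm:realization}, (b) and (c) follow once we find a
computable linearly ordered $G$ with $G^{++}\cong L$. For type $1$, take $G=0$. For
$\alpha<\CK$, the lexicographic products $\Z\times\Z^{(\alpha)}$ and
$\Q\times\Z^{(\alpha)}$ give $\zeta^\alpha\omega$ and $\zeta^\alpha\eta$. Finally,
let $I$ be Harrison's order and write $I=\CK+I'$. As $I'$ is nonempty and has no
least element, $\Z^{(I')}$ has type $\eta$. Hence $\Z^{(I)}$ has type
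$\zeta^{\CK}\eta$, and $\Q\times\Z^{(I)}$ gives
$\zeta^{\CK}\eta\eta=\zeta^{\CK}\eta$.
\end{proof}

\begin{remark}
If the representative is unrestricted, Theorem~\ref{thm:realization} gives
$\zeta^\alpha\omega$ and $\zeta^\alpha\eta$ for every countable ordinal $\alpha$.
\end{remark}

\section{The dense degrees}\label{sec:dense}

The type $1+\eta$ is absent from the Main Theorem. To realize it, we build a set
$A$ that contains any finite number of copies of a set $B$ with a dyadic
structure. The copies will sit on c.e.\ sets in such a way that none of them can
be split off from $A$ as a summand. The first lemma prepares their positions.

\begin{lemma}[Parking]\label{lem:parking}
There are a computable partition of $\N$ into finite intervals, called
\emph{cells}, a c.e.\ set $D$, decreasing sequences $(R_n)_{n\geq1}$ and
$(J_n)_{n\geq1}$ of computable sets, and partial computable bijections
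$g_n:J_n\to Y_n\subseteq\N$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $J_n$ is a union of infinitely many cells, each of size at least $n$;
\item $D,Y_1,Y_2,\ldots$ are pairwise disjoint, and $g_i(J_n)\subseteq R_n$ for
      $i\leq n$;
\item for each c.e.\ set $W$ there is $n$ such that $R_n\subseteq W$ or
      $W\cap R_n\subseteq^*D\cup Y_1\cup\cdots\cup Y_n$;
\item $\emptyset''$ computes indices for $J_n$ and $g_n$ from $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We move single numbers on the binary tree, with $1$ to the left of $0$. A number
located at a node is either \emph{waiting} or \emph{parked}. Discarded numbers
leave the tree and enter $D$. At stage $s$, visit the root with $s$. When a node
$\sigma$ of length $n$ is visited with $x$, act as follows.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $n\geq1$ and this is an odd-numbered visit to $\sigma$, let $x$ wait at
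      $\sigma$. If $n^2$ numbers now wait there, create the next cell $C$, of size
      $n$. In that event, label those numbers $x_{i,p}$ with $1\leq i\leq n$ and
      $p\in C$, and park $x_{i,p}$ at the initial segment of $\sigma$ of length
      $i$. End the stage.
\item Otherwise, suppose that some $y\in W_{n,s}$ is at or beyond $\sigma0$. Take
      the least such $y$, discard $x$ and all other numbers at or beyond $\sigma0$,
      and move $y$ to visit $\sigma1$. If there is no such $y$, visit $\sigma0$ with
      $x$.
\end{enumerate}
A first visit to a node other than the root ends the stage, so each stage is
finite. Let $(\sigma_n)$ be the leftmost path of nodes visited infinitely often.
Choose increasing stages $s_n$ such that no node to the left of $\sigma_n$ is
visited after $s_n$. The oracle $\emptyset''$ can find $\sigma_n$ and $s_n$.

Let $R_n$ be the set of numbers with which $\sigma_n$ is ever visited. Let $J_n$ be
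the union of the cells created at or beyond $\sigma_n$ after stage $s_n$, and put
$g_n(p)=x_{n,p}$ for $p\in J_n$. This gives (iv). After stage $s_n$, rule (2) never
disturbs a number located at $\sigma_n$. Hence $\sigma_n$ creates infinitely many
cells, and $g_n(p)$ stays parked at $\sigma_n$ forever. Also, a number that reaches
a node has visited all its initial segments. These remarks give (i), (ii), the
injectivity of $g_n$, and $R_{n+1}\subseteq R_n$.

When $\sigma_n$ is visited, nothing is located to its right. Consider a number then
on the tree that is outside $R_n\cup Y_1\cup\cdots\cup Y_{n-1}$. It is to the left
of $\sigma_n$, or is waiting at a proper initial segment of $\sigma_n$, or was
parked at one by stage $s_n$. There are boundedly many such numbers. So almost
every number eventually enters $R_n$ or $D\cup Y_1\cup\cdots\cup Y_{n-1}$, and after
entering the latter set it makes no more visits. Thus $R_n$ is computable.

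For (iii), let $W=W_n$. If $\sigma_{n+1}=\sigma_n1$, then $R_{n+1}\subseteq W$.
Otherwise, an element of $W$ that visits $\sigma_{n+1}$ after stage $s_{n+1}$ cannot
remain at or beyond $\sigma_{n+1}$ forever, since it would cause a visit to
$\sigma_n1$. It can depart only by being discarded or by being parked at some
$\sigma_i$ with $1\leq i\leq n$. Hence (iii) holds with $n+1$.
\end{proof}

We need nested dyadic blocks that reach into every $J_n$. We allow the families of
blocks to be co-c.e., and use a density to keep them large. A \emph{packing of
level $r$} is a computable family of pairwise disjoint $2^r$-element sets, each
contained in a cell. For a subfamily $\cQ$ of a packing, put
\[
  d(\cQ)=\lim_{n\to\infty}\
  \sup_{\text{cells }C\subseteq J_n}\frac{|\{T\in\cQ:T\subseteq C\}|}{|C|}.
\]
The suprema decrease with $n$, and $d$ is monotone and finitely subadditive.

\begin{lemma}[Dyadic families]\label{lem:dyadic}
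There are packings $\cP_r$ of level $r$ and co-c.e.\ subfamilies
$\cQ_r\subseteq\cP_r$ with $d(\cQ_r)>0$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cP_0=\cQ_0$ is the family of all singletons;
\item each member of $\cP_{r+1}$ is a union of two members of $\cP_r$, and each
      member of $\cQ_{r+1}$ is a union of two members of $\cQ_r$;
\item $|T\cap W_r|$ has the same value for all $T\in\cQ_{r+1}$.
\end{enumerate}
Indices for these families can be computed from $\emptyset'''$.
\end{lemma}

\begin{proof}
We have $d(\cQ_0)=1$. Given $\cP_r$ and $\cQ_r$, consider the co-c.e.\ families
$\cQ^c=\{T\in\cQ_r:|T\cap W_r|\leq c\}$ for $-1\leq c\leq2^r$. Take the least $c$
with $d(\cQ^c)>0$, and a rational $0<\varepsilon<d(\cQ^c)$. For some $n$, each cell
$C\subseteq J_n$ contains at most $\varepsilon|C|$ members of $\cQ^{c-1}$. In each
such cell, enumerate $\cP_r\setminus\cQ^{c-1}$ until at most $\varepsilon|C|$
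members of $\cP_r$ remain. These remaining members, together with the members of
$\cP_r$ outside $J_n$, form a computable family $\mathcal C\supseteq\cQ^{c-1}$ with
$d(\mathcal C)\leq\varepsilon$. So $\cQ'=\cQ^c\setminus\mathcal C$ is co-c.e.,
$d(\cQ')>0$, and every member of $\cQ'$ has exactly $c$ elements in $W_r$.

Choose an integer $h>1/d(\cQ')$. In each cell $C$, divide the members of $\cP_r$
into consecutive batches of size $h$, the last possibly shorter. There are at most
$|C|/h+1$ batches. By Lemma~\ref{lem:parking}(i), the members of $\cQ'$ that share
their batch with no other member of $\cQ'$ therefore form a family with
$d\leq1/h<d(\cQ')$. For $i<j<h$, let $\cP^{ij}$ be the packing formed by uniting
the members at positions $i$ and $j$ of each batch that has both. Let $\cQ^{ij}$
consist of the unions whose two parts lie in $\cQ'$. By subadditivity,
$d(\cQ^{ij})>0$ for some $i<j$. Take $\cP_{r+1}=\cP^{ij}$ and $\cQ_{r+1}=\cQ^{ij}$.

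Thus every admissible finite sequence of families can be extended. Being a packing,
and conditions (ii) and (iii), are $\Pi^0_2$ in the indices and in the constant of
(iii). The condition $d(\cQ_{r+1})>0$ says that there is $k$ such that, for all $n$,
some cell in $J_n$ has ratio at least $1/k$. By Lemma~\ref{lem:parking}(iv),
$\emptyset''$ decides the last clause from $k$ and $n$, so the condition is c.e.\ in
$\emptyset'''$. Hence $\emptyset'''$ finds an extension by searching.
\end{proof}

The set is now obtained by choosing a very sparse sequence of blocks. A growth
condition of the same kind is used to limit one-one reductions in \cite{JRSTZ}.

\begin{theorem}[A least one-one degree]\label{thm:least}
There is a set $U\leq_T\emptyset''$ such that $\Deg(U)$ has type $1+\eta$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the set.}
Using $\emptyset''$, we choose pairwise disjoint sets $K_m\subseteq J_m$ of size
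$2^m$, for $m\geq1$. Writing $H_m=\bigcup_{1\leq i\leq m}g_i(K_m)$, we require:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for each $r$, almost every $K_m$ is a union of members of $\cQ_r$;
\item $\min H_m$ exceeds $m$ and every convergent value $\varphi_e(x)$ with $e\leq m$
      and $x\in H_1\cup\cdots\cup H_{m-1}$.
\end{enumerate}
By the limit lemma, $\emptyset''$ computes indices of co-c.e.\ families $\cQ_{r,s}$
with $\cQ_{r,s}=\cQ_r$ for almost all $s$. Search for $s\geq m$ and a $2^m$-element
set $K_m\subseteq J_m$ that is disjoint from its predecessors, satisfies (b), and is
a union of members of $\cQ_{r,s}$ for each $r\leq m$. Since $d(\cQ_m)>0$ and
$\bigcap_nJ_n=\varnothing$, infinitely many members of $\cQ_m$ lie in $J_m$. Almost
all of them are suitable when $s$ is large. So the search halts, and (a) holds
because $s\geq m$.

Put $B=\bigcup_mK_m$ and $A=\bigcup_mH_m$. The sets $H_m$ are disjoint,
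$|H_m|=m2^m$, and $A\leq_T\emptyset''$ by (b). Let $Z$ be the set of even numbers and
$U=A\join Z$. Write $X\approx Y$ for $X\join Z\equiv_1Y\join Z$. This relation
ignores summands with finitely many points of colour $1$, and hence also finite
changes of colour.

\medskip
\noindent
\textbf{Step 2: restrictions of $B$.}
Let $B_r$ have domain $\cP_r$, with $T$ coloured $1$ when $T\subseteq B$. By (a), the
members of $\cP_r$ cover almost all of $B$, and almost every member is either
disjoint from $B$ or is a member of $\cQ_r$ contained in $B$. It follows that
$B\approx B_0$ and $B_r\approx2B_{r+1}$. For a dyadic rational $q=a/2^r\geq0$, put
$B[q]=aB_r$. Up to $\approx$, this is well defined and additive in $q$.

We claim that $B\res W_r\approx cB_{r+1}$, where $c$ is the constant in
Lemma~\ref{lem:dyadic}(iii). The part of $W_r$ outside the computable set
$\bigcup\cP_{r+1}$ can be ignored. Split the rest into $2^{r+1}$ c.e.\ pieces by order
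of enumeration within each member of $\cP_{r+1}$. Up to $\approx$, piece number $t$
is the restriction of $B_{r+1}$ to the c.e.\ family
\[
  \mathcal V_t=\{T\in\cP_{r+1}:|T\cap W_r|\geq t\}\qquad(1\leq t\leq2^{r+1}).
\]
If $t>c$, then $\mathcal V_t$ misses $\cQ_{r+1}$ and can be ignored. If $t\leq c$,
then $\mathcal V_t$ contains the co-c.e.\ family $\cQ_{r+1}$, so some computable family
lies between the two. Only finitely many points of $B_{r+1}$ outside that family have
colour $1$, whence $B_{r+1}\res\mathcal V_t\approx B_{r+1}$. This proves the claim.

\medskip
\noindent
\textbf{Step 3: restrictions of $A$.}
By Lemma~\ref{lem:parking}(ii), $A$ misses $D$, and $A\subseteq^*R_n$ for every $n$.
Also $B\subseteq^*J_i$, and $g_i$ maps $B\res J_i$ onto $A\res Y_i$, preserving all but
finitely many colours. Thus $A\res Y_i\approx B$, and so
\begin{equation}\label{eq:infinitesimal}
  nB\join Z\leq_1A\join Z\qquad\text{for all }n.
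\end{equation}
Let $W$ be c.e., and take $n$ as in Lemma~\ref{lem:parking}(iii). If $R_n\subseteq W$,
then $A\res W\approx A$. Otherwise
\[
  A\res W\approx\bigoplus_{1\leq i\leq n}B\res g_i^{-1}(W\cap R_n)\approx B[q]
\]
for some $q$, by Step~2. Using \eqref{eq:absorb}, we conclude that every set in
$[U]_{\bfo}$ is one-one equivalent to
\[
  S_{k,q}=kA\join B[q]\join Z
\]
for some $k\in\N$ and some dyadic $q\geq0$.

\medskip
\noindent
\textbf{Step 4: the order is lexicographic.}
By \eqref{eq:infinitesimal}, $S_{k,q}\leq_1S_{k',q'}$ whenever $(k,q)\leq(k',q')$
lexicographically. For the converse we draw two consequences from (b). First, let $h$
be a partial computable injection, and let $e$ bound indices for $h$ and $h^{-1}$. If
$h$ maps a point of $H_m$ into $H_{m'}$ with $m'\neq m$, then $m,m'<e$. Second, $A$ has
no infinite c.e.\ subset. Otherwise some total $\varphi_e$ would satisfy
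$x<\varphi_e(x)\in A$ for all $x$, and (b) would fail for
$x=\max(H_1\cup\cdots\cup H_{e+1})$.

Write $q=a/2^r$ and $q'=a'/2^r$, and put
$V=\{g_1(\min T):T\in\cP_r,\ T\subseteq J_1\}$. Then $B_r\approx A\res V$, and
$|V\cap H_m|=2^{m-r}$ for almost all $m$. If $S_{k,q}\leq_1S_{k',q'}$, there is an
embedding
\[
  f:\ kA\join a(A\res V)\join Z\longrightarrow k'A\join a'(A\res V)\join Z.
\]
It splits into finitely many partial computable injections between summands. The points
sent to a point of $Z$ of colour $1$ form a c.e.\ set. So, by the second consequence,
only finitely many copies of elements of $A$ are sent into $Z$. By the first, for all
large $m$, the map $f$ sends copies of elements of $H_m$ to copies of elements of $H_m$.
Counting them gives
\[
  (km+q)2^m\leq(k'm+q')2^m\qquad\text{for all large }m,
\]
and hence $(k,q)\leq(k',q')$ lexicographically.

It follows that $S_{k,q}$ lies in the bounded finite-one degree of $U\equiv_1S_{1,0}$
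exactly when $k\geq1$. Thus $\Deg(U)$ has type $(1+\eta)\omega=1+\eta$.
\end{proof}

\begin{corollary}\label{cor:dense}
A dense linear order with more than one point is isomorphic to some $\Deg(A)$ if and
only if it has type $\eta$ or $1+\eta$. The first type is realized by a c.e.\ set. The
second is realized below $\emptyset''$, but not below $\emptyset'$.
\end{corollary}

\begin{proof}
If $[B]_1$ is the greatest element of $\Deg(A)$, then $v(B)+v(A)\leq v(B)$. So $v(A)=0$
and $G(A)=0$, and $\Deg(A)$ has one point. As $\Deg(A)$ is countable, Cantor's theorem
leaves only $\eta$ and $1+\eta$. The rest follows from Theorem~\ref{thm:least} and
Corollary~\ref{cor:main}, since the only types in (d) with a least element are $1$ and
$\omega$.
\end{proof}

\section{Conclusion}

For sets below $\emptyset'$, the linear structures $\Deg(A)$ are now classified both as
orders and as ordered semigroups, and all of them occur for c.e.\ sets in every nonzero
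c.e.\ degree. In particular, the dense degree of \cite{CinDense} has c.e.\ counterparts.
For arbitrary sets we have determined the dense linear orders.

We have not classified all linear orders $\Deg(A)$ for arbitrary $A$.
Theorem~\ref{thm:least} shows that order units of groups do not account for all of them.
We also do not know whether every nonzero hyperimmune-free degree contains a set $U$ with
$\Deg(U)\cong(\Q,\leq)$.

\begin{thebibliography}{99}

\bibitem{CinDense}
P.~Cintioli, \emph{A bounded finite-one degree whose one-one degrees form exactly a dense
linear order}, arXiv:2609.08092 (2026).

\bibitem{CinProfiles}
P.~Cintioli, \emph{Dense chains, antichains, and universal partial orders inside a bounded
finite-one degree}, arXiv:2603.27901 (2026).

\bibitem{CinRigidity}
P.~Cintioli, \emph{$m$-Rigidity and finite-one degrees inside typical many-one degrees},
arXiv:2603.02600 (2026).

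\bibitem{DM}
J.~C.~E. Dekker and J.~Myhill, \emph{Recursive equivalence types}, Univ. California Publ.
Math. \textbf{3} (1960), 67--214.

\bibitem{DH}
R.~G. Downey and D.~R. Hirschfeldt, \emph{Algorithmic Randomness and Complexity},
Springer, 2010.

\bibitem{EHS}
E.~G. Effros, D.~E. Handelman, and C.-L. Shen, \emph{Dimension groups and their affine
representations}, Amer. J. Math. \textbf{102} (1980), 385--407.

\bibitem{Goodearl}
K.~R. Goodearl, \emph{Partially Ordered Abelian Groups with Interpolation}, American
Mathematical Society, 1986.

\bibitem{Harrison}
J.~Harrison, \emph{Recursive pseudo-well-orderings}, Trans. Amer. Math. Soc. \textbf{131}
(1968), 526--543.

\bibitem{JRSTZ}
S.~Jain, L.~Richter, F.~Stephan, S.~A. Tanuwijaya, and X.~Zhang, \emph{On minimal one-one
degrees inside many-one degrees}, arXiv:2612.45917.

\bibitem{Lachlan}
A.~H. Lachlan, \emph{On the lattice of recursively enumerable sets}, Trans. Amer. Math.
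Soc. \textbf{130} (1968), 1--37.

\bibitem{Maltsev}
A.~I. Mal'tsev, \emph{On ordered groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{13}
(1949), 473--482.

\bibitem{Owings}
J.~C. Owings, Jr., \emph{Recursion, metarecursion, and inclusion}, J. Symbolic Logic
\textbf{32} (1967), 173--179.

\bibitem{RSZ}
L.~Richter, F.~Stephan, and X.~Zhang, \emph{Chains and antichains inside many-one degrees
and variants}, arXiv:2607.06218 (2026).

\bibitem{Rosenstein}
J.~G. Rosenstein, \emph{Linear Orderings}, Academic Press, 1982.

\bibitem{Sacks}
G.~E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{Soare}
R.~I. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.

\end{thebibliography}

\end{document}
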